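\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Gal}[1]{\operatorname{Gal}(\overline{K}/#1)}

\begin{document}

\title{A short proof of Lombardo's bound for Serre's open image theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

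\begin{abstract}
Lombardo bounded the index of the adelic Galois image of a non-CM elliptic curve $E$ over a number field $K$ explicitly in terms of $[K:\Q]$ and the stable Faltings height of $E$. We deduce his bound from the isogeny theorem by an elementary argument that involves no Lie algebras. The main step, which is the same for all primes $\ell$, finds a large subgroup of a closed subgroup of $\GL_2(\Z_\ell)$ directly from the ring that it spans.
\end{abstract}

\maketitle

{\small\noindent\textbf{Keywords}: elliptic curves, Galois representations, open image theorem, isogeny estimates}

\section{Introduction}

Let $K$ be a number field and $E/K$ an elliptic curve with $\operatorname{End}_{\overline K}(E)=\Z$. Once compatible bases of the groups $E[n]$ have been chosen, the Galois action on torsion points becomes a continuous homomorphism
\[
\rho:\Gal{K}\to\GL_2(\Zh).
\]
Serre \cite{Serre72} proved that the image of $\rho$ has finite index. Zywina \cite{Zywina} showed that for $K=\Q$ this index grows at most polynomially with the height of $E$, and Lombardo \cite{Lombardo} obtained an explicit bound over every number field. The aim of this note is to give a short proof of Lombardo's theorem. We write $h(E)$ for the stable Faltings height, normalized as in \cite{GR,Lombardo}.

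\begin{theorem}\label{thm:main}
Set $\gamma_1=\exp(10^{20000})$ and $\gamma_2=3\cdot10^9$. For every $E/K$ as above,
\[
\big[\GL_2(\Zh):\rho(\Gal{K})\big]<\gamma_1\cdot[K:\Q]^{\gamma_2}\cdot\max\{1,h(E),\log[K:\Q]\}^{2\gamma_2}.
\]
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{Lombardo} (Corollary 9.3 there), in which $\gamma_1=\exp(10^{21483})$ and $\gamma_2=2.4\cdot10^{10}$. Our constants are not the best known. Chen \cite[Corollary 6.6]{Chen1} obtains $\exp(10^{14400})$ and $516097$, and over $\Q$ a far smaller bound is due to Furio \cite{Furio}.
\end{remark}

Let us compare the argument with its predecessors. All of them start from the isogeny estimates of Masser and W\"ustholz \cite{MWGalois,MWIsogeny}, and most of the work goes into converting these estimates into congruence subgroups inside the $\ell$-adic images. Lombardo \cite[\S\S3--7]{Lombardo} does so by attaching Lie algebras to the images. For odd $\ell$ he analyses the Borel, split Cartan and nonsplit Cartan cases in turn and then applies Pink's classification of pro-$\ell$ subgroups of $\SL_2$ \cite{Pink}; the prime $2$ requires a long approximation argument of its own.

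The closest work to ours is that of Chen \cite{Chen1,Chen2}, which treats the wider setting of abelian varieties of $\GL_2$-type. Chen uses the isogeny theorem to bound the index of the ring $R$ spanned by the Galois image, and in \cite[\S4]{Chen2} applies this bound twice: first to control the product of the exceptional primes, then over the corresponding torsion field. We follow the same outline. To return from the ring to the group, however, Chen still passes through Lie algebras, using Pink's theorem for odd $\ell$ and a study of logarithms of commutators for $\ell=2$ \cite[\S\S3--4]{Chen1}. Our contribution is the observation that the return can be made directly.

\begin{theorem}\label{thm:ring}
Let $\ell$ be any prime, $H$ a closed subgroup of $\GL_2(\Z_\ell)$ containing the scalars $\Z_\ell^\times$, and $R$ the $\Z_\ell$-span of $H$ in $\Mat_2(\Z_\ell)$. Put
\[
X=\{x\in\Mat_2(\Z_\ell) : 1+x\in H,\ \ \tr x\equiv\det x\equiv0 \pmod{6\ell\Z_\ell}\}.
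\]
If $1$ and $X$ span $R$, then $H$ contains $1+\ell R$.
\end{theorem}

The proof uses only the Cayley--Hamilton identity and the binomial formula. Its model is Serre's lifting lemma \cite[IV-23, Lemma 3]{Serre68}, where $\ell$-th powers are used to move along the congruence filtration. The difference, for which we know no earlier source, is that we filter by the groups $1+\ell^kR$. Theorem \ref{thm:ring} takes the place of Pink's theorem, of the case analysis, of the arguments at $2$, and of the lifting lemma itself. We also combine the primes by comparing group orders, so the lists of simple subquotients used in \cite[\S9]{Lombardo} and \cite[\S5]{Chen1} are not needed. Apart from basic properties of abelian varieties, we quote only the isogeny theorem (theorem \ref{thm:isogeny}) and textbook facts on $\GL_2(\F_\ell)$ (theorem \ref{thm:finite}). In particular we do not assume Serre's theorem.

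Section \ref{sec:isogeny} bounds the index of the span. Section \ref{sec:local} proves theorem \ref{thm:ring} and derives congruence subgroups from it. Section \ref{sec:large} bounds the product of the large exceptional primes, and section \ref{sec:adelic} concludes.

\section{Preliminaries on isogenies and spans}\label{sec:isogeny}

\noindent\textbf{Notation.} For a closed subgroup $H$ of $\GL_2(\Z_\ell)$, let $i(H)$ be the additive index in $\Mat_2(\Z_\ell)$ of the $\Z_\ell$-span of $H$. It is a power of $\ell$ or is infinite. For a closed subgroup $H$ of $\GL_2(\Zh)$, let $H_\ell$ be its projection to $\GL_2(\Z_\ell)$ and $H(n)$ its reduction modulo $n$, and put
\[
i(H)=\prod_\ell i(H_\ell)=\sup_{n\ge1}\,\big[\Mat_2(\Z/n\Z):\operatorname{span}H(n)\big].
\]
The two expressions agree by the Chinese remainder theorem, since submodules of $\Mat_2(\Z_\ell)$ are closed. We abbreviate $d=[K:\Q]$ and $\eta=\max\{1,h(E),\log d\}$.

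\smallskip

Our arithmetic input is the same as in \cite{Lombardo,Chen1}.

\begin{theorem}[{Gaudron--R\'emond \cite[Th\'eor\`eme 1.4]{GR}}]\label{thm:isogeny}
If $A$ and $A^*$ are $L$-isogenous abelian varieties of dimension $g$ over a number field $L$, then some $L$-isogeny $A^*\to A$ has degree at most
\[
\Big((14g)^{64g^2}\,[L:\Q]\,\max\{h(A),\log[L:\Q],1\}^2\Big)^{1024g^3}.
\]
\end{theorem}

The next argument is that of \cite[Proposition 2.2]{Chen1}; see also \cite[\S4]{BBDU}. The use of quotients of $E\times E$ goes back to \cite{MWGalois}.

\begin{proposition}\label{prop:span}
Let $G=\rho(\Gal{K})$, $a=9216$ and $B=(256\cdot28^{256}\,d\eta^2)^{8192}$. Then
\begin{equation}\label{eq:star}
i(H)\le B\,[G:H]^a\qquad\text{for every open subgroup $H$ of $G$.}\tag{$\star$}
\end{equation}
\end{proposition}

\begin{proof}
Let $L$ be the fixed field of $\rho^{-1}(H)$, of degree $t=[G:H]$ over $K$, and let $A=E\times E$. Fix $n$ and let $e_1,e_2$ be the chosen basis of $E[n]$. The map $y\mapsto(ye_1,ye_2)$ identifies $\Mat_2(\Z/n\Z)$ with $A[n]$, the Galois group acting by left multiplication. The span of $H(n)$ thus becomes a $\Gal{L}$-stable subgroup $\Gamma$ of $A[n]$ containing $(e_1,e_2)$.

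Let $\pi:A\to A/\Gamma$ be the quotient map and $\psi:A/\Gamma\to A$ an isogeny provided by theorem \ref{thm:isogeny}. Since $E$ has no complex multiplication, $\psi\pi$ is given by a $2\times2$ integer matrix. It kills $(e_1,e_2)$, so all its entries are divisible by $n$. Hence $n^4\le\deg(\psi\pi)=|\Gamma|\deg\psi$, that is, $[A[n]:\Gamma]\le\deg\psi$. As $n$ is arbitrary and $h(A)=2h(E)$, we get
\[
i(H)\le\big(28^{256}\,dt\,\max\{2h(E),\log(dt),1\}^2\big)^{8192}.
\]
The maximum is at most $(2+\log t)\eta\le16\,t^{1/16}\eta$, and $8192\cdot\frac98=9216$.
\end{proof}

\section{Recovering a subgroup of $\GL_2(\Z_\ell)$ from its span}\label{sec:local}

In this section $\ell$ is an arbitrary prime, $v_\ell$ is the $\ell$-adic valuation and $M=\Mat_2(\Z_\ell)$.

\subsection{Proof of theorem \ref{thm:ring}}
As $H$ is a group, $R$ is a closed subring of $M$. For $k\ge1$ the set $U_k=1+\ell^kR$ is therefore a group, and
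\[
\varphi_k:U_k\to R/\ell R,\qquad 1+\ell^kr\mapsto r \bmod \ell R,
\]
is a homomorphism with kernel $U_{k+1}$. We claim that $\varphi_k(H\cap U_k)=R/\ell R$.

Let $x\in X$. Then $x\in R$, and the Cayley--Hamilton identity gives
\[
x^2=(\tr x)\,x-\det x\in6\ell R.
\]
It is essential here that we obtain $6\ell R$ and not merely $6\ell M$. It follows that $x^j\in(6\ell)^{\lfloor j/2\rfloor}R$. Moreover
\[
\lfloor j/2\rfloor\, v_\ell(6\ell)>v_\ell(j)\qquad(j\ge2).
\]
This is clear when $w=v_\ell(j)$ is zero. When $w\ge1$ the left side is at least $2w$: for $\ell\le3$ we have $v_\ell(6\ell)=2$ and $j\ge2^w\ge2w$, while for $\ell\ge5$ we have $j\ge5^w\ge4w$. Since $\binom{\ell^k}{j}=\frac{\ell^k}{j}\binom{\ell^k-1}{j-1}$, the binomial formula now yields
\[
(1+x)^{\ell^k}\equiv1+\ell^kx\pmod{\ell^{k+1}R}.
\]
So $\varphi_k(H\cap U_k)$ contains the class of every $x\in X$. It also contains the class of $1$, because the scalar $1+\ell^k$ lies in $H$. These classes generate $R/\ell R$, which proves the claim.

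Thus $U_k=(H\cap U_k)U_{k+1}$ for all $k\ge 1$, and by induction $U_1\subseteq HU_k$ for all $k$. As $H$ is closed, $U_1\subseteq H$. \qed

\subsection{Derived subgroups}
Taking commutators removes the assumption on scalars.

\smallskip

\noindent\textbf{Notation.} We write $[g,h]=ghg^{-1}h^{-1}$, and $H'$ for the closed subgroup generated by the commutators of $H$. For $\Lambda=\Z_\ell$ or $\Zh$, let $\SL_2(\Lambda,m)$ be the kernel of reduction modulo $m$ on $\SL_2(\Lambda)$. We set $u_+(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and $u_-(b)=\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)$. By row reduction, $u_+(\Z_\ell)$ and $u_-(\Z_\ell)$ generate $\SL_2(\Z_\ell)$.

\smallskip

The following computation is classical; compare \cite{LT} and \cite[Lemma 3.3]{Lombardo}.

\begin{lemma}\label{lem:comm}
If $m>1$ is a power of $\ell$, then $D=(1+mM)'$ contains $\SL_2(\Z_\ell,m^2)$.
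\end{lemma}

\begin{proof}
For $b\in m\Z_\ell$, the group $D$ contains
\begin{gather*}
[\diag(1+m,1),u_+(b)]=u_+(mb),\qquad[\diag(1,1+m),u_-(b)]=u_-(mb),\\
[u_+(m),u_-(b)]=\begin{pmatrix}1+mb+m^2b^2&-m^2b\\ mb^2&1-mb\end{pmatrix}.
\end{gather*}
Any $g=\left(\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right)\in\SL_2(\Z_\ell,m^2)$ equals $u_+(q/s)\diag(s^{-1},s)\,u_-(r/s)$, and the outer factors lie in $D$. Whether $g$ belongs to $D$ therefore depends only on $s$. The third commutator lies in $D\cap\SL_2(\Z_\ell,m^2)$ and realizes every $s\in1+m^2\Z_\ell$.
\end{proof}

\begin{definition}
A closed subgroup $H$ of $\GL_2(\Z_\ell)$ is \textbf{admissible} if either
\begin{itemize}
\item[(a)] every element of $H$ is scalar modulo $6\ell M$, or
\item[(b)] $\ell\ge5$ and the reduction of $H$ modulo $\ell$ contains $\SL_2(\F_\ell)$.
\end{itemize}
\end{definition}

\begin{corollary}\label{cor:local}
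If $H$ is admissible and $m=i(H)$ is finite, then $H'\supseteq\SL_2(\Z_\ell,m^2)$. In case \textup{(a)} the group $H'$ is pro-$\ell$, and in case \textup{(b)} it equals $\SL_2(\Z_\ell)$.
\end{corollary}

\begin{proof}
Replacing $H$ by $\Z_\ell^\times H$ affects neither the hypotheses, nor the span, nor $H'$. So assume that $H$ contains the scalars, and let $R$ and $X$ be as in theorem \ref{thm:ring}.

(a) Every element of $H$ is a scalar times some $1+x\in H$ with $x\in6\ell M$. Hence $H'$ lies in the pro-$\ell$ group $1+\ell M$, and $R$ is spanned by $1$ and $X$. Since $R\subseteq\Z_\ell+\ell M$, the group $M/R$ of order $m$ is not cyclic, so it is killed by $m/\ell$. Theorem \ref{thm:ring} gives $H\supseteq1+\ell R\supseteq1+mM$, and lemma \ref{lem:comm} applies.

(b) If $y\in\Mat_2(\F_\ell)$ is nilpotent, then $1+y$ lifts to some $1+x\in H$, and $x\in X$ because $6$ is a unit. The nilpotent matrices span the matrices of trace zero, so together with $1$ they span $\Mat_2(\F_\ell)$. By Nakayama's lemma, $1$ and $X$ span $M$. Theorem \ref{thm:ring} gives $H\supseteq1+\ell M$, whence $H\supseteq\SL_2(\Z_\ell)$. Finally $[\diag(2,\frac12)^{\pm1},u_\pm(b)]=u_\pm(3b)$ for all $b\in\Z_\ell$, so $H'=\SL_2(\Z_\ell)$.
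\end{proof}

\section{The large primes}\label{sec:large}

We recall the facts on finite groups that we need.

\begin{theorem}\label{thm:finite}
Let $\ell\ge5$ be a prime and $J$ a subgroup of $\GL_2(\F_\ell)$ not containing $\SL_2(\F_\ell)$.
\begin{enumerate}
\item \textup{(Dickson; \cite[\S2, Propositions 15 and 16]{Serre72})} Either $J$ stabilizes a line, or its image in $\operatorname{PGL}_2(\F_\ell)$ is cyclic, dihedral, or isomorphic to $A_4$, $S_4$ or $A_5$.
\item \textup{(\cite[Theorem 4.9]{Artin})} If $\SL_2(\F_\ell)$ normalizes $J$, then $J$ consists of scalars.
\end{enumerate}
\end{theorem}

Each projective group listed in (1) has a cyclic subgroup of index at most $12$, whose inverse image in $J$ is abelian. So in every case $J$ has a subgroup of index at most $12$ that does not span $\Mat_2(\F_\ell)$.

Given a closed subgroup $G$ of $\GL_2(\Zh)$, call a prime $\ell$ \textbf{exceptional} if $G(\ell)$ does not contain $\SL_2(\F_\ell)$. The idea of treating many such primes over one compositum is Masser's \cite{Masser}; we use it in the form found in \cite[\S4.1]{Chen2}.

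\begin{lemma}\label{lem:large}
Suppose that $G$ satisfies \eqref{eq:star} for some $a,B\ge1$. Then the exceptional primes larger than $144^a$ are finite in number, and their product is at most $B^2$.
\end{lemma}

\begin{proof}
Let $P$ be a product of $t$ distinct such primes, so that $12^{at}\le P^{1/2}$. For each $\ell\mid P$ choose a subgroup of $G(\ell)$ of index at most $12$ that does not span $\Mat_2(\F_\ell)$. The intersection $H$ of their inverse images is open in $G$, of index at most $12^t$, and $i(H_\ell)\ge\ell$ for all $\ell\mid P$. Therefore $P\le i(H)\le12^{at}B\le BP^{1/2}$, that is, $P\le B^2$.
\end{proof}

\section{The adelic index}\label{sec:adelic}

Theorem \ref{thm:main} will follow from a statement of pure group theory.

\begin{theorem}\label{thm:group}
Let $G$ be a closed subgroup of $\GL_2(\Zh)$ satisfying \eqref{eq:star} for an integer $a\ge1$ and a real number $B\ge1$, and put $c=144^a$. Then $G$ contains $\SL_2(\Zh,m^2)$ for some positive integer
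\[
m\le(c!)^{3a}B^{6a+1}.
\]
\end{theorem}

We first combine the primes. The argument is a form of Goursat's lemma, which has served this purpose since \cite[Chapter IV]{Serre68}. If the primes are taken in increasing order, it is enough to look at the orders of the groups.

\begin{proposition}\label{prop:product}
Let $H$ be a closed subgroup of $\GL_2(\Zh)$ such that $m=i(H)$ is finite and every $H_\ell$ is admissible. Then $H'\supseteq\SL_2(\Zh,m^2)$.
\end{proposition}

\begin{proof}
The projections of $S=H'$ are the groups $S_\ell=(H_\ell)'$, so by corollary \ref{cor:local} it suffices to prove that $S=\prod_\ell S_\ell$. By the same corollary, either $S_\ell$ is pro-$\ell$, or $\ell\ge5$ and $S_\ell=\SL_2(\Z_\ell)$. In both cases $S_\ell$ is generated by pro-$\ell$ subgroups, and its profinite order involves only primes $\le\ell$. In the second case this holds because $u_\pm(\Z_\ell)$ generate, and because no prime factor of $\ell(\ell-1)(\ell+1)$ exceeds the odd prime $\ell$.

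Suppose inductively that $S$ surjects onto $T=\prod_{p<\ell}S_p$, and let $Z$ be the projection to $S_\ell$ of the kernel of $S\to T$. Then $Z$ is closed and normal in $S_\ell$, and $S_\ell/Z$ is a quotient of $T$, so its order is prime to $\ell$. Being generated by pro-$\ell$ subgroups, it is trivial. Hence $S$ surjects onto $T\times S_\ell$. Thus $S$ is dense in $\prod_\ell S_\ell$, and it is closed.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:group}]
Let $N$ be the product of $c!$ and the exceptional primes larger than $c$. It is divisible by $36$ and by all exceptional primes, and $N\le c!\,B^2$ by lemma \ref{lem:large}. The elements of $G$ that are scalar modulo $N$ form an open normal subgroup $H$, with
\[
[G:H]\le\frac{|\GL_2(\Z/N\Z)|}{|(\Z/N\Z)^\times|}=|\SL_2(\Z/N\Z)|\le N^3.
\]
Every $H_\ell$ is admissible. Indeed, if $\ell\mid N$ then $6\ell\mid N$, so (a) holds. If $\ell\nmid N$, then $\ell\ge5$ and $H(\ell)$ is normal in $G(\ell)\supseteq\SL_2(\F_\ell)$, so (a) or (b) holds by theorem \ref{thm:finite}(2). Proposition \ref{prop:product} now applies with $m=i(H)$, and \eqref{eq:star} gives $m\le BN^{3a}\le(c!)^{3a}B^{6a+1}$.
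\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Take $G$, $a$, $B$ as in proposition \ref{prop:span}, and $c$, $m$ as in theorem \ref{thm:group}. By the Weil pairing, $\det\circ\rho$ is the cyclotomic character, so $[\Zh^\times:\det G]=[K\cap\Q(\mu_\infty):\Q]\le d$. Consequently
\[
[\GL_2(\Zh):G]=[\Zh^\times:\det G]\cdot[\SL_2(\Zh):G\cap\SL_2(\Zh)]\le d\,m^6\le d\,(c!)^{18a}B^{36a+6}.
\]
With $f=8192\,(36a+6)=2\,717\,958\,144$, the right side is at most
\[
(c!)^{18a}\,(256\cdot28^{256})^{f}\,(d\eta^2)^{f+1}.
\]
Here $f+1<\gamma_2$. Moreover $c=144^{9216}<10^{19892}$, $\log c<5\cdot10^4$ and $18a<2\cdot10^5$. The logarithm of the constant factor is thus at most
\[
18a\,c\log c+10^3f<10^{19902}+10^{13}<\log\gamma_1.\qedhere
\]
\end{proof}

\begin{remark}
Lombardo also records the bound $\exp(1.9\cdot10^{10})\,(d\eta)^{12395}$ \cite[Remark 9.4]{Lombardo}. It rests on a sharper isogeny estimate for $E\times E$ communicated to him by Gaudron and R\'emond, namely $10^{26}[L:\Q]^4\max\{h(E),\log[L:\Q],1\}^4$. If that estimate is granted, our argument recovers this bound too. Since $1+\log t\le4t^{1/4}$, condition \eqref{eq:star} then holds with $a=5$ and $B=256\cdot10^{26}(d\eta)^4$. With the threshold $c=12^6$ in place of $144^a$, the proof of lemma \ref{lem:large} gives $P\le BP^{5/6}$, so $N\le c!\,B^6$. The index is then at most
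\[
d\,(BN^{15})^6\le d\,(c!)^{90}B^{546}<\exp(5\cdot10^9)\,(d\eta)^{2185}.
\]
\end{remark}

\end{document}
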